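\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Mixed $3$--manifolds are virtually special, uniformly in the gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki and Wise proved that the fundamental group of a mixed $3$--manifold virtually embeds in a right-angled Artin group. We show that this Artin group can be chosen to depend only on the commensurability classes of the hyperbolic blocks. A single one serves for all mixed manifolds whose hyperbolic blocks are arithmetic.
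\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected oriented irreducible $3$--manifold, possibly with boundary. Its JSJ tori cut it into \emph{blocks}, which are Seifert fibered or hyperbolic. The manifold is \emph{mixed} if it has a JSJ torus and a hyperbolic block. A group \emph{virtually embeds} in $A$ if one of its finite index subgroups embeds in $A$. We prove the following.

\begin{thm}
\label{thm:main}
Let $\Lambda$ be a virtually compact special group that is hyperbolic relative to virtually abelian subgroups. There is a finitely generated right-angled Artin group $A_\Lambda$ with the following property. If $M$ is a mixed $3$--manifold and the fundamental group of each hyperbolic block of $M$ virtually embeds in $\Lambda$, then $\pi_1M$ virtually embeds in $A_\Lambda$.
\end{thm}

Thus $A_\Lambda$ does not depend on the number of blocks, on the Seifert fibered blocks, or on the gluing maps.

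Wise proved that compact hyperbolic $3$--manifolds with nonempty boundary have virtually compact special groups \cite{Wi}, see \cite[Thm 2.6]{PW}. Taking for $\Lambda$ a free product of such groups gives the first corollary.

\begin{cor}
\label{cor:classes}
Given finitely many compact hyperbolic $3$--manifolds with boundary, there is a finitely generated right-angled Artin group in which $\pi_1M$ virtually embeds for every mixed $M$ each of whose hyperbolic blocks is commensurable with one of them.
\end{cor}

A cusped arithmetic hyperbolic $3$--manifold group is commensurable with a Bianchi group. By Agol, Long and Reid, all Bianchi groups virtually embed in one finite covolume right-angled reflection group of $\mathbb{H}^6$ \cite[Lem 3.4 and 4.4]{ALR}, and we can take this group for $\Lambda$. Moreover, a graph manifold with nonempty incompressible boundary becomes mixed when a figure-eight knot exterior is attached to it.

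\begin{cor}
\label{cor:arithmetic}
There is one finitely generated right-angled Artin group in which $\pi_1M$ virtually embeds whenever $M$ is a mixed manifold with arithmetic hyperbolic blocks, or a graph manifold with nonempty boundary.
\end{cor}

In each of these families there is consequently one number $n$ such that every $\pi_1M$ virtually embeds in $\mathrm{SL}(n,\Z)$ and is virtually the fundamental group of a special cube complex of dimension at most $n$.

The theorem of Przytycki and Wise \cite[Thm 1.1]{PW} says that the group of each mixed manifold virtually embeds in some right-angled Artin group. That Artin group has a generator for each hyperplane in a finite cover of a cube complex. The complex is built from surfaces adapted to the gluing maps, and the proof bounds neither its dimension nor the number of hyperplanes. Corollary~\ref{cor:classes} implies their theorem. Our proof uses some tools from \cite{PW}, but not its main result.

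Virtual specialness of graph manifolds is due to Liu \cite{Liu} in the nonpositively curved case, and independently to Przytycki and Wise \cite{PW1} when there is boundary. Hagen--Przytycki \cite{HP} and Tidmore \cite{Ti} showed that the group of a nongeometric manifold is virtually \emph{compact} special exactly when the manifold is chargeless. General criteria for virtual specialness of relatively hyperbolic groups were given by Groves--Manning \cite{GM3} and Oreg\'on-Reyes \cite{OR}. Recently Wise \cite{Wi2} and Wu--Ye \cite{WY} proved linearity of all graph manifold groups, with a uniform virtual dimension in \cite{Wi2}. Koberda \cite{Ko} showed that no right-angled Artin group on a graph of girth at least five contains a finite volume hyperbolic $3$--manifold group. None of these results provides a fixed Artin group for the families above.

One would like a single Artin group for \emph{all} mixed manifolds. We do not prove this: the dependence on $\Lambda$ remains. Theorem~\ref{thm:combination} below reduces that problem to a statement about the hyperbolic blocks one at a time.

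\medskip

\noindent\textbf{Organization.}
In Section~\ref{sec:reduction} we split the proof into Theorem~\ref{thm:straightening} (Straightening) and Theorem~\ref{thm:combination} (Combination). Section~\ref{sec:wreath} contains an embedding lemma used in both. Straightening is proved in Section~\ref{sec:straightening}. In Sections~\ref{sec:hyperbolic} and~\ref{sec:extension} we extend cohomology classes, first over a hyperbolic block and then over a mixed manifold. Combination is proved in Section~\ref{sec:combination}.

\medskip

\noindent\textbf{Ingredients in the proof of Theorem~\ref{thm:main}:}
\begin{itemize}
\item Special cube complexes and canonical completion \cite{HW}.
\item Convex cores \cite{Ha1,SW} and double coset separability \cite{Mi}.
\item Wise's Special Quotient Theorem~\ref{thm:quotient}.
\item The structure of Dehn filling kernels \cite{DGO}, and quasiconvexity under wide fillings \cite{GM2}.
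\item Lie algebras of right-angled Artin groups \cite{DK}, and coproducts of rings \cite{Co}.
\item Surfaces with a given boundary slope \cite{PW}, the combination theorem of \cite{MP}, and subgroup separability in Kleinian groups \cite{Ag,Wi}.
\end{itemize}

\section{Reduction to two steps}
\label{sec:reduction}

We write $A(\Gamma)$ for the right-angled Artin group on a simplicial graph $\Gamma$. A \emph{clique subgroup} is generated by finitely many pairwise adjacent vertices. A subgroup of $A(\Gamma)$ is \emph{straight} if it is conjugate into a clique subgroup.

\begin{thm}[Straightening]
\label{thm:straightening}
Let $\Lambda$ be as in Theorem~\ref{thm:main}. Some finite index subgroup $\Lambda'\subset\Lambda$ embeds in a finitely generated right-angled Artin group so that all maximal parabolic subgroups of $\Lambda'$ are straight.
\end{thm}

Straightness matters because of the injective endomorphisms $x\mapsto x^{k_x}$ of $A(\Gamma)$, where the $k_x$ are nonzero integers. They rescale a straight subgroup coordinate by coordinate, and this freedom will absorb the gluing maps.

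A mixed manifold is \emph{tidy} if the graph dual to its JSJ decomposition is bipartite, and each Seifert fibered block is a product $F\times S^1$ with $F$ orientable of positive genus. Finite covers of tidy manifolds are tidy.

\begin{thm}[Combination]
\label{thm:combination}
For each finitely generated right-angled Artin group $A$ there is another one, $A^+$, with the following property. Let $M$ be a tidy mixed manifold. Suppose that each block of $M$ has a finite cover whose fundamental group embeds in $A$ so that the groups of all boundary tori are straight. Then $\pi_1M$ virtually embeds in $A^+$.
\end{thm}

We recall two known results. \emph{Sufficiently divisible} means divisible by a suitable positive integer.

\begin{thm}[{\cite{Wi}, see \cite[Thm 4.7]{PW}}]
\label{thm:quotient}
Let $G$ be compact special and hyperbolic relative to free-abelian subgroups $E_i$. There are finite index subgroups $E_i^\circ\subset E_i$ such that for all finite index subgroups $E_i'\subset E_i^\circ$, the quotient of $G$ by the normal closure of the $E_i'$ is hyperbolic and virtually compact special, and each $E_i/E_i'$ embeds in it.
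\end{thm}

\begin{prop}[{compare \cite{He,AFW}}]
\label{prop:covers}
Each mixed manifold has a tidy finite cover. Given a finite cover of each block of a tidy manifold $M$, there is a finite cover of $M$ all of whose blocks factor through the given covers.
\end{prop}

\begin{proof}
This is Hempel's construction. For sufficiently divisible $m$, each block has a finite regular cover that factors through a given one and induces on each boundary torus $T$ the cover with group $m\pi_1T$. For Seifert fibered blocks see \cite{He}. For a hyperbolic block, apply Theorem~\ref{thm:quotient} to a normal compact special subgroup of finite index, and use residual finiteness of the quotient. Copies of these covers glue up to a finite cover of the manifold.

For the first assertion, start with product covers of the Seifert fibered blocks. Then discard any $T\times I$ pieces from the decomposition, and pass to a double cover if the dual graph is not bipartite.
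\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A'$ be the Artin group given by Theorem~\ref{thm:straightening} for $\Lambda$. Let $A''$ be the one given for the group of the one-holed torus, which is hyperbolic relative to its boundary subgroup. Put $A=A'\times A''\times\Z$ and $A_\Lambda=A^+$.

We can assume that $M$ is tidy. The group of a hyperbolic block virtually embeds in $\Lambda'$. Every $\Z^2$ in $\Lambda'$ is parabolic, hence straight in $A'$. For a block $F\times S^1$, the surface $F$ has a common finite cover with each finite cover of the one-holed torus, since ideal triangulations exhibit both as covers of the modular orbifold. Hence the group of the block virtually embeds in $A''\times\Z$ with straight boundary tori. Theorem~\ref{thm:combination} applies.
\end{proof}

\section{Graph-wreath products}
\label{sec:wreath}

If a group $H$ acts on a possibly infinite simplicial graph $\Xi$, we can form $A(\Xi)\rtimes H$. This is a graph-wreath product in the sense of \cite{KM}. The following is an application of the methods of Haglund and Wise.

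\begin{lem}
\label{lem:wreath}
Let $H$ be a hyperbolic virtually compact special group. Suppose that $H$ acts on $\Xi$ with finitely many orbits of vertices and edges, and with quasiconvex vertex stabilizers. There is a torsion-free finite index subgroup $H'\subset H$ such that $A(\Xi)\rtimes H'$ embeds in a finitely generated right-angled Artin group, with all clique subgroups of $A(\Xi)$ straight.
\end{lem}

\begin{proof}
We can assume $H=\pi_1C$ with $C$ compact special. For each vertex $\xi$ of $\Xi$ choose, equivariantly, a nonempty convex subcomplex $C_\xi\subset\widetilde C$ on which $\Stab(\xi)$ acts cocompactly \cite{Ha1,SW}. Choose these so large that $C_\xi\cap C_\eta\neq\emptyset$ for adjacent $\xi,\eta$.

An \emph{object} is a vertex of $\Xi$ or a hyperplane of $\widetilde C$. A vertex $\eta$ is \emph{close} to $\xi$ if $C_\eta$ intersects $C_\xi$, and a hyperplane is \emph{close} to $\xi$ if its carrier intersects $C_\xi$. The objects close to $\xi$ form finitely many $\Stab(\xi)$ orbits. If two of them, $\omega$ and $g\omega$, lie in different $\Stab(\xi)$ orbits, then $g\notin\Stab(\xi)\Stab(\omega)$. This product of quasiconvex subgroups is separable by \cite[Thm 7.3]{HW} and \cite[Thm 1.1]{Mi}. So there is a normal finite index subgroup $H'\subset H$ such that for every $\xi$:
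\begin{itemize}
\item[$(*)$] objects close to $\xi$ that lie in one $H'$ orbit lie in one $\Stab(\xi)$ orbit.
\end{itemize}

Let $\Theta$ be the finite graph whose vertices are the $H'$ orbits $[\omega]$ of objects. Two orbits are adjacent if they contain crossing hyperplanes, or adjacent vertices of $\Xi$, or a vertex $\xi$ and a hyperplane crossing $C_\xi$. There are no loops, by specialness and $(*)$. Let $A_0\subset A(\Theta)$ be generated by the orbits of hyperplanes. By \cite[Thm 4.2]{HW} we have $H'\subset A_0$, and $\widetilde C$ is a convex subcomplex of the universal cover of the Salvetti complex of $A_0$. We identify the vertex set of that universal cover with $A_0$.

Let $L_\xi\subset A_0$ be generated by the orbits of hyperplanes adjacent to $[\xi]$. We claim that for a vertex $y\in C_\xi$, the vertices of $C_\xi$ are exactly the vertices of $\widetilde C$ in $yL_\xi$. One inclusion is clear. For the other, note that the intersection of two convex subcomplexes is connected. An edge of $\widetilde C$ with an endpoint in $C_\xi$ and label in $L_\xi$ is dual to a hyperplane that crosses $C_\xi$, by $(*)$. By convexity the edge lies in $C_\xi$, which proves the claim.

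Let $\Xi_0$ be the graph with vertices $([\xi],aL_\xi)$, where $a\in A_0$. Two vertices are adjacent if their first entries are adjacent and their cosets intersect. Comparing presentations gives $A(\Theta)=A(\Xi_0)\rtimes A_0$, where $([\xi],aL_\xi)$ corresponds to $a[\xi]a^{-1}$. Send $\xi$ to $([\xi],yL_\xi)$ with $y\in C_\xi$. This map $\Xi\to\Xi_0$ is $H'$--equivariant and preserves adjacency.

Suppose that the cosets assigned to $\xi$ and $\eta$ intersect. By the claim and Helly's property for convex subcomplexes, $\eta$ is close to $\xi$. By $(*)$, if $[\xi]=[\eta]$ then $\xi=\eta$, and if $[\xi],[\eta]$ are adjacent then so are $\xi,\eta$. Thus $\Xi$ is an induced subgraph of $\Xi_0$, and $A(\Xi)\rtimes H'$ embeds in $A(\Theta)$.

Finally, for a finite clique of $\Xi$ the subcomplexes $C_\xi$ have a common vertex $y$, again by Helly's property. The clique subgroup is therefore the conjugate by $y$ of a clique subgroup of $A(\Theta)$.
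\end{proof}

\section{Straightening}
\label{sec:straightening}

In this section we prove Theorem~\ref{thm:straightening}. The plan is to fill the parabolic subgroups, and to embed $\Lambda$ in a graph-wreath product over the filled group.

Passing to a finite index subgroup, we assume $\Lambda=\pi_1X$ with $X$ compact special. Virtually abelian subgroups of right-angled Artin groups are abelian, so the maximal parabolic subgroups are free-abelian. We index the nontrivial ones by \emph{cusps} $c$ and denote them by $P_c$. By \cite{SW} we can choose, equivariantly, convex subcomplexes $Y_c\subset\widetilde X$ on which $P_c$ acts cocompactly. Co-orient the hyperplanes of $X$. Algebraic intersection with a hyperplane $V$ of $X$ is a homomorphism $\varepsilon_V\colon\Lambda\to\Z$.

\begin{lem}
\label{lem:homology}
After replacing $X$ by a finite cover, for each nontrivial $q\in P_c$ there is $V$ with $\varepsilon_V(q)\neq0$.
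\end{lem}

\begin{proof}
The element $q$ has a combinatorial axis in $Y_c$ \cite{Ha2}. Let $W$ be a hyperplane crossing the axis, and let $W^+$ be its halfspace containing the forward end. By specialness $W$ and $qW$ are disjoint, so $qW^+\subset W^+$. As $P_c$ is abelian, $q$ also maps $pW^+$ into itself for each $p\in P_c$. So if the axis crosses $pW$, it does so towards $pW^+$. Hence $q$ has nonzero algebraic intersection with a hyperplane of $P_c\backslash Y_c$.

The complex $P_c\backslash Y_c$ embeds in its canonical completion, a finite cover of $X$, and there its distinct hyperplanes lie in distinct hyperplanes \cite[Cor 6.7]{HW}, see \cite[Thm 6.3]{PW}. Take a finite regular cover of $X$ that factors through these covers for representatives of all orbits of cusps.
\end{proof}

\subsection{Filling}
Let $Z$ be the cusped space of $\Lambda$ \cite{GM1}. It is the Cayley graph with combinatorial horoballs attached, and the \emph{depth} of a point is its distance to the Cayley graph. Let $K$ be the subgroup generated by all $nP_c$. Put $\overline\Lambda=\Lambda/K$ and $\overline Z=K\backslash Z$.

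The stabilizer of a hyperplane $W\subset\widetilde X$ is undistorted, hence relatively quasiconvex \cite{Hr}. The cusped space of $\Stab(W)$ maps into $Z$. Its image $Q^0_W$ consists of an orbit of $\Stab(W)$ together with vertical rays starting near that orbit, and $\Stab(W)$ acts cocompactly on each part of $Q_W^0$ of bounded depth. We choose the $Q_W^0$ equivariantly. For sufficiently divisible $n$ the following hold.

\begin{enumerate}[(F1)]
\item The group $\overline\Lambda$ is hyperbolic and virtually compact special, and $K\cap P_c=nP_c$ (Theorem~\ref{thm:quotient}).
\item The group $K$ is the free product of the $nP_c$ over some set of cusps \cite[\S 7]{DGO}, see also \cite{Su}. These cusps lie in distinct $K$ orbits, since distinct free factors are not conjugate.
\item The spaces $Z$ and $\overline Z$ are $\delta$--hyperbolic, for a positive integer $\delta$ independent of $n$ \cite[Prop 2.2]{GM2}.
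\item The image of $Q_W^0$ in $\overline Z$ is quasiconvex, with a constant independent of $n$. The image of $\Stab(W)$ is quasiconvex in $\overline\Lambda$.
\end{enumerate}

Statement (F4) is \cite[Prop 4.5 and its proof]{GM2}, which applies to sufficiently long and wide fillings. Wideness requires $s\notin B+nP_c$ for finitely many given triples of a cusp $c$, a subgroup $B\subset P_c$ and an element $s\in P_c-B$. This holds for sufficiently divisible $n$.

Let $B_c$ be the part of the horoball of $c$ at depth $\geq 2\delta$. These sets are pairwise disjoint and convex, in both $Z$ and $\overline Z$ \cite[Lem 3.26]{GM1}. Let $Q_W$ be the $r$--neighborhood of $Q^0_W$. We fix $r$, independently of $n$, so large that:
\begin{itemize}
\item each $Q_W$ is connected,
\item $Q_W\cap Q_{W'}\neq\emptyset$ if $W$ crosses $W'$, and
\item $Q_W\cap B_c\neq\emptyset$ if $W$ crosses $Y_c$.
\end{itemize}

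From now on we identify cusps in the same $K$ orbit and regard $B_c$ as a subset of $\overline Z$. A \emph{letter} $\xi$ is a $K$ orbit of hyperplanes $W$, and $Q_\xi\subset\overline Z$ is the image of $Q_W$. A letter $\xi$ \emph{meets} a cusp $c$ if $Q_\xi\cap B_c\neq\emptyset$. By cocompactness in $Z$, we have:
\begin{itemize}
\item[(F5)] The number of letters $\xi$ for which $Q_\xi$ intersects a given ball of radius $R$, centered at depth at most $2\delta$, is bounded in terms of $R$, independently of $n$.
\end{itemize}
In particular each cusp is met by finitely many letters, since the level sets of depth in $B_c$ are finite.

Let $\Xi$ be the graph whose vertices are the letters. Distinct $\xi,\eta$ are adjacent if $Q_\xi\cap Q_\eta\neq\emptyset$ or if they meet a common cusp. By (F1), (F4) and (F5), the action of $\overline\Lambda$ on $\Xi$ satisfies the hypotheses of Lemma~\ref{lem:wreath}.

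Fix a vertex $o\in\widetilde X$. For $g\in\Lambda$ let $w(g)\in A(\Xi)$ be the product of the letters crossed by an edge path from $o$ to $go$, with exponents $\pm1$ given by the co-orientations. This does not depend on the path, since crossing hyperplanes give commuting letters. We obtain a homomorphism
\[
\Lambda\to A(\Xi)\rtimes\overline\Lambda,\qquad g\mapsto(w(g),\overline g).
\]
Its kernel lies in $K$, and $w$ is a homomorphism on $K$. For $p\in nP_c$ we can use a path that runs to $Y_c$, travels in $Y_c$, and returns along the $p$--translate of its first part. Hence $w(nP_c)$ is conjugate into the clique subgroup generated by the letters meeting $c$.

It remains to show that $w$ is injective on $K$ for suitable $n$.

\subsection{Private letters}
For $p\in K$ let $e(p)$ be the vector of exponent sums of the letters in $w(p)$.

\begin{lem}
\label{lem:support}
There is $D$, independent of $n$, such that for each nontrivial $p\in nP_c$ the vector $e(p)$ has at least $n/D$ nonzero coordinates.
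\end{lem}

\begin{proof}
Choose $V$ with $\varepsilon_V(p)\neq0$. Some letter $\xi$ lying over $V$ has a nonzero coordinate in $e(p)$. Since $P_c$ is abelian, $e(p)$ is $P_c$--invariant, so it suffices to bound the size of the $P_c$ orbit of $\xi$ from below.

We have $\varepsilon_V(K)\subset n\Z$. Also $\varepsilon_V$ vanishes on the stabilizer of each hyperplane over $V$, as $V$ is embedded and two-sided. So $\varepsilon_V(\Stab(\xi))\subset n\Z$. On the other hand $\varepsilon_V(P_c)=d\Z$ with $d\geq1$, and only finitely many values of $d$ occur. The orbit has at least $n/d$ elements.
\end{proof}

\begin{defin}
Let $S$ be a finite set of cusps and let $c\in S$. A letter $\xi$ meeting $c$ is \emph{private} for $(c,S)$ if $\xi$ meets no other cusp of $S$, and every letter that is adjacent to $\xi$ and meets a cusp of $S$ also meets $c$.
\end{defin}

\begin{lem}
\label{lem:private}
There is $J$, independent of $n$, with the following property. If $S$ is a finite set of at least two cusps and $c_0\in S$, then there is $c\in S-\{c_0\}$ such that all but at most $J$ of the letters meeting $c$ are private for $(c,S)$.
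\end{lem}

\begin{proof}
Here \emph{bounded} and \emph{near} refer to constants independent of $n$ and $S$. Choose $c\in S$ maximizing $d(B_{c_0},B_c)$, and let $\pi$ be a nearest point projection $\overline Z\to B_c$. We use two standard consequences of hyperbolicity. A geodesic from $u$ to a point of $B_c$ passes near $\pi(u)$. If $\pi(u)$ and $\pi(u')$ are sufficiently far apart, then a geodesic $uu'$ follows the broken geodesic $u\,\pi(u)\,\pi(u')\,u'$ and has the same length, up to bounded errors.

A long geodesic in $B_c$ reaches large depth. It follows that a uniformly quasiconvex set disjoint from $B_c$ has bounded projection. This applies to each $B_{c'}$ with $c'\neq c$, and by (F4) to each $Q_\eta$ such that $\eta$ does not meet $c$.

Fix $b\in\pi(B_{c_0})$. For $c'\in S-\{c\}$, the set $\pi(B_{c'})$ is near $b$. Otherwise a shortest geodesic from $B_{c_0}$ to $B_{c'}$ would follow a broken geodesic as above, giving $d(B_{c_0},B_{c'})>d(B_{c_0},B_c)$.

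Suppose that $\xi$ meets $c$ and is not private. Then for some $c'\in S-\{c\}$, either $Q_\xi$ intersects $B_{c'}$, or $\xi$ is adjacent to a letter $\eta$ that meets $c'$ but not $c$. In the second case, $Q_\xi$ intersects $Q_\eta$, or both of them intersect some $B_{c''}$ with $c''\neq c$. In every case $B_{c'}$ is joined to $Q_\xi$ by a chain of at most three sets with bounded projection. So $Q_\xi$ contains a point $u$ with $\pi(u)$ near $b$. A geodesic from $u$ to a point of $Q_\xi\cap B_c$ passes near $b$, and hence so does $Q_\xi$. By (F5) the number of such letters is bounded.
\end{proof}

We now fix a sufficiently divisible $n>DJ$. Then, for $c$ as in Lemma~\ref{lem:private}, every $e(p)$ with $1\neq p\in nP_c$ has a nonzero coordinate at a private letter.

\subsection{Injectivity}
We pass to graded Lie algebras, where conjugations become invisible. The lower central series of a finitely generated right-angled Artin group $A(\Gamma)$ has trivial intersection and torsion-free quotients. Its rational graded Lie algebra $\fa(\Gamma)$ is generated by the vertices, subject only to adjacent vertices commuting \cite{DK}. So a homomorphism between two such groups is injective if the induced map of Lie algebras is injective.

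\begin{lem}
\label{lem:amalgam}
Let $\fa*_{\fc}\fb$ be an amalgam of Lie algebras over $\Q$. If subalgebras $\fa_0\subset\fa$ and $\fb_0\subset\fb$ intersect $\fc$ trivially, then $\fa_0*\fb_0\to\fa*_{\fc}\fb$ is injective.
\end{lem}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra $U(\fa)$ is a free right $U(\fc)$--module, on a basis that contains a linear basis of $U(\fa_0)$ including $1$. The same holds for $\fb$. The coproduct of $U(\fa)$ and $U(\fb)$ over $U(\fc)$ is then a free right $U(\fc)$--module on the alternating words in basis elements other than $1$ \cite{Co}. Hence $U(\fa_0)*U(\fb_0)$ embeds in it.
\end{proof}

\begin{lem}
\label{lem:injective}
The homomorphism $w$ is injective on $K$.
\end{lem}

\begin{proof}
Let $S$ be a finite subset of the cusps in (F2), and let $K_S\subset K$ be the corresponding free product. It is a right-angled Artin group. Its Lie algebra $\fk_S$ is the free product of the abelian Lie algebras $\fp_c=nP_c\otimes\Q$. Let $\Xi_S\subset\Xi$ be the finite subgraph induced by the letters meeting a cusp of $S$. The composition of $w$ with the retraction onto $A(\Xi_S)$ induces a map $\fk_S\to\fa(\Xi_S)$, given in degree one by $e$. It suffices to prove that this map is injective. We use induction on $|S|$. The case $|S|=1$ follows from Lemma~\ref{lem:support}.

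For $|S|\geq2$, take $c$ from Lemma~\ref{lem:private} and put $S'=S-\{c\}$. Let $\Pi$ be the set of letters private for $(c,S)$, and let $I$ be the set of letters of $\Xi_{S'}$ that meet $c$. Kill all letters outside $\Xi_{S'}\cup\Pi$. By the definition of private letters, the target becomes
\[
\fa(\Xi_{S'})*_{\fa(I)}\fa(I\cup\Pi),
\]
and $I\cup\Pi$ is a clique. By induction $\fk_{S'}$ embeds in the first factor. By the choice of $n$, the algebra $\fp_c$ embeds in the second factor, and its image intersects $\fa(I)$ trivially.

In view of Lemma~\ref{lem:amalgam}, it remains to show that the image of $\fk_{S'}$ intersects $\fa(I)$ trivially. That image is graded and $\fa(I)$ lies in degree one. So consider a sum $\sum_{c'\in S''}e(p_{c'})$, where $\emptyset\neq S''\subset S'$ and all $p_{c'}\in\fp_{c'}$ are nonzero. Apply Lemma~\ref{lem:private} to $S''\cup\{c\}$ with $c_0=c$. We obtain $c'\in S''$ and a letter with nonzero coordinate in $e(p_{c'})$ that meets neither $c$ nor any other cusp of $S''$. So the sum is not supported on $I$.
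\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straightening}]
By Lemma~\ref{lem:injective}, $\Lambda$ embeds in $A(\Xi)\rtimes\overline\Lambda$. Let $H'\subset\overline\Lambda$ be given by Lemma~\ref{lem:wreath}, and let $\Lambda'$ be its preimage in $\Lambda$. Since $H'$ is torsion-free, the maximal parabolic subgroups of $\Lambda'$ are the $nP_c$. Each of them is conjugate into a clique subgroup of $A(\Xi)$, so it is straight in the Artin group from Lemma~\ref{lem:wreath}.
\end{proof}

\section{Classes in hyperbolic blocks}
\label{sec:hyperbolic}

The next three sections prove Theorem~\ref{thm:combination}. Cohomology has rational coefficients unless stated otherwise, and we use the same name for a class and its pullbacks. We first show that, virtually and up to signs, a hyperbolic block imposes no conditions on the boundary values of a class.

\begin{prop}
\label{prop:hyperbolic}
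Let $N$ be a compact hyperbolic $3$--manifold, with a class $\chi_T\in H^1(T)$ on each boundary torus $T$. There are a finite cover $N'$ and a class in $H^1(N')$ whose restriction to each boundary torus lying over $T$ equals $\chi_T$ or $-\chi_T$.
\end{prop}

The point is that the values are exact on \emph{all} the tori of $N'$. The proof starts from the capping construction of Przytycki and Wise.

\begin{proof}
Since we can add classes in a common cover, we can assume that $\chi_T\neq0$ for exactly one $T$. Let $C\subset T$ be an essential circle on which $\chi_T$ vanishes. By \cite[Prop 4.6]{PW} there is a geometrically finite, oriented, immersed incompressible surface $S\to N$ whose intersection with the toroidal boundary is a nonempty union of curves $C_j$ covering $C$. By \cite[Thm 1.1]{MP}, see \cite[Thm 4.8]{PW}, there are finite cyclic covers $T_j$ of $T$, to which the $C_j$ lift, such that the graph of spaces $S^\star$ obtained by attaching each $T_j$ to $S$ along $C_j$ is $\pi_1$--injective in $N$.

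Each $T_j$ has a connected double cover to which $C_j$ lifts. These double covers and two copies $S^0,S^1$ of $S$ form a double cover of $S^\star$. On each of its tori, the boundary of the chain $S^0-S^1$ is null-homologous.

As in the proof of Proposition~\ref{prop:covers}, choose a finite regular cover $\widehat N\to N$ whose boundary tori over $T$ factor through the double cover of $T_1$. Let $E\to\widehat N$ be an elevation of the double cover of $S^\star$, and let $\sigma$ be the pullback of $S^0-S^1$ to $E$. Then $E$ is a $\pi_1$--injective finite graph of surfaces and tori, and $\partial\sigma$ is null-homologous on each of these tori. One of them, say $T_0$, maps homeomorphically to a boundary torus $\widehat T$ of $\widehat N$.

Let $\gamma\subset T_0$ be one of the oriented attaching curves that make up $\partial\sigma$. Form a double cover $E_2\to E$ from two copies of $E$ by exchanging the attachments along $\gamma$. Let $\sigma_2$ be the copy of $\sigma$ in the first sheet. Its boundary is homologous to $-\gamma$ on one copy of $T_0$, to $\gamma$ on the other, and to zero on all remaining tori.

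Finitely generated subgroups of $\pi_1N$ are separable \cite{Ag,Wi}. So there is a finite regular cover $N'\to\widehat N$ such that every elevation of $E$ to $N'$ factors through $E_2$. Choose one factorization for each elevation and pull back $\sigma_2$. The sum of the images of these chains is a relative cycle in $(N',\partial N')$.

Since $T_0\to\widehat T$ is a homeomorphism, each boundary torus of $N'$ over $\widehat T$ is the homeomorphic image of exactly one torus lying over $T_0$ in these elevations. Hence the dual class restricts to plus or minus the dual of $\gamma$ on each torus over $\widehat T$, and to zero on all other boundary tori. The dual of $\gamma$ is a nonzero multiple of $\chi_T$, so after rescaling the values are $\pm\chi_T$. Using deck transformations of $\widehat N\to N$, repeat this for each boundary torus of $\widehat N$ over $T$. Add the resulting classes in a common cover.
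\end{proof}

\section{Classes in mixed manifolds}
\label{sec:extension}

Let $M$ be tidy. We identify blocks with vertices of the dual graph, and JSJ tori with its edges. The fiber of a Seifert fibered block $s$ is denoted by $z_s$. The \emph{level} of a block is its distance in the dual graph to the set of hyperbolic blocks. A \emph{parent} of a block is an adjacent block of smaller level.

\begin{defin}
A set $V$ of pairwise non-adjacent blocks is \emph{drained} if there is a set $\mathcal F$ of blocks such that:
\begin{itemize}
\item no block of $\mathcal F$ is in $V$ or adjacent to $V$, and
\item every Seifert fibered block that is in $\mathcal F$ or adjacent to $V$ has a parent in $\mathcal F$.
\end{itemize}
Classes $\varphi_v\in H^1(v)$, for $v\in V$, \emph{agree} if for each Seifert fibered block $s$ the number $|\varphi_v(z_s)|$ is the same for all JSJ tori joining $s$ to a block $v\in V$. Here $z_s$ is regarded as a loop in the torus in question.
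\end{defin}

Subsets of drained sets are drained. So are their preimages in finite covers, since covers preserve levels.

\begin{prop}
\label{prop:extension}
Suppose that $V$ is drained and that the classes $\varphi_v$ agree. There are a finite cover $M'\to M$ and a class in $H^1(M')$ whose restriction to each block over $v\in V$ equals $\varphi_v$ or $-\varphi_v$.
\end{prop}

In the Seifert fibered blocks we solve a version of the BKN equations, for which see \cite{BS}.

\begin{proof}
Call the blocks outside $V$ \emph{passive}. For a block $s=F\times S^1$ and a boundary torus $T$ of $s$, let $c_T\subset T$ be the oriented boundary curve of $F$. Classes $\chi_T$ on the boundary tori extend over $s$ if and only if they have the same value on $z_s$ and
\begin{equation}
\label{eq:seifert}
\sum_T\chi_T(c_T)=0.
\end{equation}

\smallskip
\noindent\textbf{Values on the tori.}
Each passive Seifert fibered block $s$ receives a rational number $a_s\geq0$. If $s$ is adjacent to $V$, then $a_s$ is the common value of $|\varphi_v(z_s)|$. If $s\in\mathcal F$, then $a_s>0$ will be chosen below. Otherwise $a_s=0$.

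A torus adjacent to $v\in V$ receives the class $\pm\varphi_v$. Any other torus that is not adjacent to a Seifert fibered block receives the zero class. The boundary tori $T$ of a passive Seifert fibered block $s$ are of three kinds, and in each case we normalize so that $\chi_T(z_s)=a_s$.
\begin{enumerate}[(i)]
\item If $T$ is adjacent to $v\in V$, then $\chi_T=\pm\varphi_v$.
\item If $T$ lies in $\partial M$ or is adjacent to a passive hyperbolic block, then we are free to choose $\chi_T(c_T)$.
\item Suppose that $T$ joins $s$ to a passive Seifert fibered block $s'$. Then $z_s,z_{s'}$ is a basis of $H_1(T;\Q)$. Let $\chi_T^\pm$ take the values $a_s,\pm a_{s'}$ on this basis. Up to sign, each of these two classes is unchanged when $s$ and $s'$ exchange roles. We will choose a rational weight $\gamma_T\in[-1,1]$. In equation~\eqref{eq:seifert} for $s$ we use the average $\chi_T$ of $\chi_T^\pm$ with weights $(1\pm\gamma_T)/2$, which takes the values $a_s,\gamma_Ta_{s'}$.
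\end{enumerate}

We now solve~\eqref{eq:seifert} for all $s$ with $a_s>0$. For each such $s$ pick a torus $T(s)$ joining it to a parent in $\mathcal F$. On all other tori of kind (ii) put $\chi_T(c_T)=0$, and on all other tori of kind (iii) put $\gamma_T=0$. Treat the blocks $s$ in order of decreasing level.

When we solve the equation for $s$, all its terms except that of $T(s)$ will have been determined. If the chosen parent is hyperbolic, we solve it using the freedom in (ii). If it is a Seifert fibered block $p$, then the equation prescribes the product $\gamma_{T(s)}a_p$, because $c_{T(s)}$ is not a multiple of $z_s$. When we reach $p\in\mathcal F$, we first choose $a_p>0$ at least as large as the absolute values of all products prescribed in this way. This determines the corresponding weights. Then we solve the equation for $p$.

\smallskip
\noindent\textbf{Passing to covers.}
Choose an even $m>0$ such that all $m(1+\gamma_T)/2$ are integers. In each passive Seifert fibered block choose a nonseparating vertical torus. If there are such blocks, pass to the cyclic cover of degree $m$ dual to the sum of these tori. Each passive Seifert fibered block has connected preimage, and each JSJ or boundary torus has $m$ homeomorphic lifts.

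For $T$ of kind (iii), give $m(1+\gamma_T)/2$ of its lifts the class $\chi_T^+$, and the others $\chi_T^-$. The lifts of any other torus keep its class. If $a_s>0$, these classes satisfy~\eqref{eq:seifert} on the preimage of $s$, and so they extend over it. If $a_s=0$, then they vanish on $z_s$, and the classes on the lifts of a given torus coincide up to sign. As $m$ is even, we can choose their signs so that~\eqref{eq:seifert} holds.

Apply Proposition~\ref{prop:hyperbolic} to the passive hyperbolic blocks, and then Proposition~\ref{prop:covers}. We obtain a finite cover with a class on each block, equal to $\varphi_v$ on the blocks over $v\in V$, such that the two classes on each JSJ torus coincide up to sign. Label an edge of the dual graph by $0\in\Z/2$ if the two classes are equal, and by $1$ otherwise. In the cover of degree at most two determined by this labeling, we can change the signs of the classes on some blocks so that they match on all tori. By Mayer--Vietoris they are then restrictions of a single class.
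\end{proof}

\section{Combination}
\label{sec:combination}

\subsection{Partitioning the blocks}
We want to partition the blocks of a finite cover into a \emph{bounded} number of sets to which Proposition~\ref{prop:extension} applies.

Suppose that the edges of a bipartite graph with sides $U,U'$ are labeled by elements $\tau(e)$ of a finite abelian group. The \emph{derived cover} has a vertex $(v,i)$, of \emph{index} $i$, for each vertex $v$ and each group element $i$. An edge $e$ from $v\in U$ to $s\in U'$ lifts to edges from $(v,i)$ to $(s,i+\tau(e))$. A cover of the dual graph induces a cover of $M$ to which the blocks lift homeomorphically. Whenever a cover is disconnected, we pass to a component.

\begin{lem}
\label{lem:drained}
Each tidy manifold has a finite cover whose blocks are partitioned into six drained sets, each contained in one side of the dual graph.
\end{lem}

\begin{proof}
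Pass to the double cover dual to a union of nonseparating vertical tori, one in each Seifert fibered block. Now each Seifert fibered block is joined to its parents by at least two edges. Label two of them by $0$ and $1$ in $\Z/3$. There is no conflict, since an edge leads to a parent in at most one direction. Label all other edges by $0$, and pass to the derived cover.

Let $V$ be the set of vertices over $U$ of index $j$. Their neighbors have index $j$ or $j+1$. Let $\mathcal F$ consist of the vertices over $U$ of index $\neq j$ and the vertices over $U'$ of index $j+2$. A Seifert fibered block over $U'$ has parents of two distinct indices, so it has one in $\mathcal F$. A Seifert fibered block over $U$ of index $i\neq j$ has parents of indices $i$ and $i+1$, one of which is $j+2$. So $V$ is drained. The case of $U'$ is symmetric.
\end{proof}

Now let the edges of a finite connected bipartite graph $\Delta$ be labeled by elements $g(e)$ of an arbitrary abelian group $\mathcal G$. A subset $V$ of the side $U$ is \emph{consistent} if there is a function $k\colon V\to\mathcal G$ such that, for each vertex $s\in U'$, the element $k(v)+g(e)$ is the same for all edges $e$ joining $s$ to a vertex $v\in V$. This holds in particular if the edges incident to $V$ form a forest.

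\begin{lem}
\label{lem:consistent}
There is a finite cover of $\Delta$ in which the preimage of $U$ is partitioned into two consistent sets.
\end{lem}

\begin{proof}
We can assume that $\mathcal G$ is finitely generated and, after passing to a cover, that $\Delta$ has no multiple edges. Let $d$ be the maximal degree in $\Delta$. Let $\Phi\subset\mathcal G$ range over a F\o lner sequence.

Build a graph over $\Delta$ as follows. It has a vertex $(s,a)$ for each $s\in U'$ and $a\in\Phi$. It has a vertex $(v,k)$ for each $v\in U$ and each $k\in\mathcal G$ such that $k+g(e)\in\Phi$ for all edges $e$ at $v$. For each edge $e$ from $v$ to $s$, join $(v,k)$ to $(s,k+g(e))$. The number of vertices over $v$ is $|\Phi|-m_v$, where $0\leq m_v=o(|\Phi|)$.

This graph fails to be a cover only because some vertices over $U'$ lack some edges. Call the missing edges \emph{vacancies}, and call these vertices \emph{defective}. Over each edge at $v$ there are exactly $m_v$ vacancies, so there are $o(|\Phi|)$ defective vertices.

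For each $v\in U$ delete $dm_v$ vertices over $v$, with their edges. Do this so that no deleted vertex has a defective neighbor and no two deleted vertices have a common neighbor. For $\Phi$ far enough in the sequence, a greedy choice achieves this. Over each edge at $v$ there are now $(d+1)m_v$ vacancies, of which $m_v$ are at defective vertices. Each non-defective vertex has at most one vacancy.

Add $(d+1)m_v$ new vertices over $v$ to fill the vacancies over the edges at $v$. At most $dm_v$ of these vacancies are at defective vertices, so we can arrange that each new vertex fills at most one of those. The result is a cover of $\Delta$.

The remaining old vertices $(v,k)$ form a consistent set, by means of their second coordinate. The edges at the new vertices form a forest, since in the subgraph they span all but at most one of the edges at each new vertex end at leaves. So the new vertices also form a consistent set.
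\end{proof}

\subsection{Proof of Theorem~\ref{thm:combination}}
Let $A=A(\Gamma)$, and let $|\Gamma|$ be the number of vertices of $\Gamma$. We first construct $A^+$, without reference to $M$.

\smallskip
\noindent\textbf{The target.}
Let $P$ be the abelianization of $A$. Let $\Upsilon$ be the graph with two vertices, joined by one edge for each maximal clique $C$ of $\Gamma$. Let $L$ be the fundamental group of the graph of groups over $\Upsilon$ with vertex groups $A$ and $P$, edge groups $\langle C\rangle$, and the natural inclusions. Thus the two maps $\langle C\rangle\to A\subset L$ and $\langle C\rangle\to P\subset L$ are conjugate.

The group $L$ is the semidirect product of the free group $\pi_1\Upsilon$ with the fundamental group of the induced tree of groups over $\widetilde\Upsilon$. In that tree of groups, the edges only identify standard generators, so its fundamental group is a right-angled Artin group $A(\Xi)$. A vertex of $\Xi$ is a pair consisting of a vertex $x\in\Gamma$ and a component of the subgraph of $\widetilde\Upsilon$ obtained by deleting the edges whose clique does not contain $x$. The group $\pi_1\Upsilon$ acts on $\Xi$ with finitely many orbits of vertices and edges, and with finitely generated vertex stabilizers. Every conjugate of $P$ in $L$ is conjugate in $A(\Xi)$ to a clique subgroup. By Lemma~\ref{lem:wreath}, a finite index subgroup $L'\subset L$ containing $A(\Xi)$ embeds in a finitely generated right-angled Artin group $A_1$, so that all conjugates of $P$ are straight.

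Put $\nu=12\cdot2^{|\Gamma|}$ and $A_0=A_1^\nu$. For each maximal clique $C$ in the defining graph of $A_0$, add two new vertices, each adjacent exactly to the vertices of $C$. They generate a free group $F_C$. Let $A^+$ be the resulting right-angled Artin group.

\smallskip
\noindent\textbf{Making the classes agree.}
Let $M$ be as in the theorem. By Proposition~\ref{prop:covers} and Lemma~\ref{lem:drained} we can assume that each block $v$ has an embedding $\rho_v\colon\pi_1v\to A$ with straight boundary tori, and that the blocks are partitioned into six drained sets. For a vertex $x\in\Gamma$, let $\varphi_v^x\in H^1(v;\Z)$ be the composition of $\rho_v$ with the exponent sum of $x$.

Fix a side $U$ of the dual graph, and let $e$ be an edge from $v\in U$ to $s$. If $s$ is Seifert fibered, the \emph{type} of $e$ is the set of all $x$ with $\varphi_v^x(z_s)\neq0$, where $z_s$ is taken in the torus $e$. If $s$ is hyperbolic, the type is empty. Define $g(e)$ in the multiplicative group $\mathcal G=(\Q_{>0})^\Gamma$ as follows: its $x$--coordinate is $|\varphi_v^x(z_s)|$ if $x$ belongs to the type, and $1$ otherwise.

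Identify the set of types with $\Z/2^{|\Gamma|}$ and consider the derived cover. In it, all edges that join a given vertex to vertices over $U$ of a given index have the same type. Consider also the cover from Lemma~\ref{lem:consistent} for the labels $g(e)$. Do this for both sides, pass to a common cover of the dual graph, and intersect all the partitions. We continue to write $M$ for the induced cover.

The blocks of $M$ are now partitioned into drained sets $V_1,\dots,V_\nu$, some of which may be empty. Consistency gives positive rational numbers $k_v^x$, and equality of types takes care of the zero values. Thus for each $j$ and each $x$ the classes $k_v^x\varphi_v^x$, with $v\in V_j$, agree.

\smallskip
\noindent\textbf{A homomorphism that is injective on the blocks.}
Fix $j$. Apply Proposition~\ref{prop:extension} for each $x$, pass to a common finite cover $M_j$, and clear denominators. We obtain classes $\psi^x\in H^1(M_j;\Z)$. On each block $v'$ over $v\in V_j$, the class $\psi^x$ equals $\varphi_v^x$ multiplied by a nonzero integer $k(v',x)$. Together these classes form a homomorphism $\psi\colon\pi_1M_j\to P$.

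Let $\rho_{v'}\colon\pi_1v'\to A$ be the restriction of $\rho_v$ followed by the endomorphism $x\mapsto x^{k(v',x)}$. It is injective, its boundary tori are straight, and its composition with $A\to P$ is $\psi$. Hence on each boundary torus of $v'$ the homomorphisms $\rho_{v'}$ and $\psi$ are conjugate in $L$.

Use $\rho_{v'}$ on the blocks over $V_j$, which are pairwise non-adjacent, and use $\psi$ on all other blocks. On each JSJ torus the two restrictions are conjugate. So there is a homomorphism $\pi_1M_j\to L$ that restricts on each block to a conjugate of the given one. It is injective on the blocks over $V_j$, and it maps the group of each JSJ torus into a conjugate of $P$.

Let $M'$ be a finite cover of all the $M_j$ such that all these homomorphisms map $G=\pi_1M'$ into $L'$. Their product is a homomorphism $\rho\colon G\to A_0$. It is injective on every block of $M'$, and it maps the group of every JSJ torus to a straight subgroup.

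\smallskip
\noindent\textbf{The embedding.}
Let $\mathcal T$ be the Bass--Serre tree of the JSJ decomposition of $M'$, with edges oriented from one side to the other. For each JSJ torus $e$ choose a lift $\tilde e\subset\mathcal T$, a maximal clique $C$ and an element $h\in A_0$ such that $\rho(\Stab(\tilde e))\subset h\langle C\rangle h^{-1}$. Choose also $t_e\in F_C$, so that the $t_e$ lying in any one $F_C$ freely generate a subgroup. For $g\in G$ put
\[
t(g\tilde e)=\rho(g)h\,t_e\,h^{-1}\rho(g)^{-1}\in A^+.
\]
This is well defined, since $t_e$ commutes with $\langle C\rangle$.

The kernel of the retraction $A^+\to A_0$ is the free product of the groups $aF_Ca^{-1}$, over all $C$ and all cosets $a\langle C\rangle$. So the distinct values of $t$ freely generate a free group. Moreover, two edges have the same value only if they lie over the same $e$ and determine the same coset of $\langle C\rangle$.

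We claim that distinct edges at a vertex of $\mathcal T$ have distinct values. Suppose that $f$ and $f'$ share a vertex with stabilizer $B$ and that $t(f)=t(f')$. As the dual graph has no loops, $f'=bf$ for some $b\in B$. Then $\rho(b)$ and $\rho(\Stab(f))$ stabilize the same coset, so they lie in one conjugate of the abelian group $\langle C\rangle$. Since $\rho$ is injective on $B$, the element $b$ commutes with $\Stab(f)$. The group of a boundary torus is maximal abelian in the group of a hyperbolic block, and also in that of $F\times S^1$. Hence $b\in\Stab(f)$ and $f'=f$, proving the claim.

Fix a vertex $v_0\in\mathcal T$. For $g\in G$ let $f_1,\dots,f_r$ be the edges of the geodesic from $v_0$ to $gv_0$, and put
\[
\rho^+(g)=t(f_1)^{\pm1}\cdots t(f_r)^{\pm1}\rho(g),
\]
with signs given by the orientations. By the equivariance of $t$, this defines a homomorphism $\rho^+\colon G\to A^+$.

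Suppose that $\rho^+(g)=1$. Retracting to $A_0$ gives $\rho(g)=1$. So the word in the $t(f_i)$ is trivial. It is reduced by the claim, and therefore $r=0$. Thus $g$ lies in the group of a block, on which $\rho$ is injective, and $g=1$. Hence the finite index subgroup $G\subset\pi_1M$ embeds in $A^+$. \qed

\begin{thebibliography}{AFW}

\bibitem[Ag]{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

\bibitem[ALR]{ALR} I.~Agol, D.~D.~Long and A.~W.~Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. 153 (2001).

\bibitem[AFW]{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$--manifold groups}, European Math. Soc., 2015.

\bibitem[BS]{BS} S.~Buyalo and P.~Svetlov, \emph{Topological and geometric properties of graph-manifolds}, St. Petersburg Math. J. 16 (2005).

\bibitem[Co]{Co} P.~M.~Cohn, \emph{On the free product of associative rings}, Math. Z. 71 (1959).

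\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DK]{DK} G.~Duchamp and D.~Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992).

\bibitem[GM1]{GM1} D.~Groves and J.~F.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem[GM2]{GM2} D.~Groves and J.~F.~Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021); arXiv:1708.07968.

\bibitem[GM3]{GM3} D.~Groves and J.~F.~Manning, \emph{Specializing cubulated relatively hyperbolic groups}, arXiv:2008.13677.

\bibitem[HP]{HP} M.~F.~Hagen and P.~Przytycki, \emph{Cocompactly cubulated graph manifolds}, Israel J. Math. 207 (2015).

\bibitem[Ha1]{Ha1} F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata 135 (2008).

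\bibitem[Ha2]{Ha2} F.~Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.

\bibitem[HW]{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[He]{He} J.~Hempel, \emph{Residual finiteness for $3$--manifolds}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987.

\bibitem[Hr]{Hr} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem[Ko]{Ko} T.~Koberda, \emph{Right-angled Artin groups of large girth and finite volume hyperbolic $3$--manifold groups}, arXiv:2607.01652.

\bibitem[KM]{KM} P.~H.~Kropholler and A.~Martino, \emph{Graph-wreath products and finiteness conditions}, arXiv:1407.0302.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Virtual cubulation of nonpositively curved graph manifolds}, J. Topol. 6 (2013).

\bibitem[MP]{MP} E.~Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009).

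\bibitem[Mi]{Mi} A.~Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem[OR]{OR} E.~Oreg\'on-Reyes, \emph{On cubulated relatively hyperbolic groups}, arXiv:2003.12702.

\bibitem[PW1]{PW1} P.~Przytycki and D.~T.~Wise, \emph{Graph manifolds with boundary are virtually special}, J. Topol. 7 (2014).

\bibitem[PW]{PW} P.~Przytycki and D.~T.~Wise, \emph{Mixed $3$--manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018). Numbering follows arXiv:1205.6742.

\bibitem[SW]{SW} M.~Sageev and D.~T.~Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[Su]{Su} B.~Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020).

\bibitem[Ti]{Ti} J.~Tidmore, \emph{Cocompact cubulations of mixed $3$--manifolds}, arXiv:1612.06272.

\bibitem[Wi]{Wi} D.~T.~Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, 2021.

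\bibitem[Wi2]{Wi2} D.~T.~Wise, \emph{Linearity of graph manifold groups}, arXiv:2610.13801.

\bibitem[WY]{WY} X.~Wu and S.~Ye, \emph{$3$--manifold groups are linear}, arXiv:2610.17608.

\end{thebibliography}

\end{document}
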